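\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On the global regularity for axisymmetric Navier--Stokes flows without swirl in a container with wall friction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study axisymmetric Navier--Stokes flows without swirl in an arbitrary smooth bounded domain of revolution, which may meet the axis. A curved or frictional wall creates vorticity, so the classical bound on $\omega/r$ is lost. We prove that, under Navier's condition with any smooth friction coefficient, every $H^1$ datum and every square integrable force generate a global strong solution. For smooth data and no force, we show that slip is needed only where the axis meets the wall. The no-slip condition may be imposed outside arbitrarily small caps around these points, and the Leray--Hopf solution is still unique and regular for all positive times. No smallness is assumed.
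\end{abstract}

\section{Introduction}
A viscous incompressible fluid in a smooth bounded domain $D\subset\RR^3$, with Navier's friction law at the wall, obeys
\begin{equation}\label{NS}
\begin{cases}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=f,\quad \dv u=0&\text{in }\RR_+\times D,\\
u\cdot n=0,\quad (2\DD u\,n+\alpha u)_{\rm tan}=0&\text{on }\RR_+\times\partial D,\\
u|_{t=0}=u_0.
\end{cases}
\end{equation}
Here $\DD u$ is the symmetric gradient, $n$ is the outer normal, and $\alpha:\partial D\to[0,\infty]$ is the friction coefficient. The value $\alpha=0$ describes a stress-free wall, and $\alpha=\infty$ stands for the no-slip condition $u=0$. We assume throughout that $D$ and $\alpha$ are invariant under rotations about the $z$-axis. The points where this axis meets $\partial D$ will be called \emph{poles}.

In the whole space, axisymmetric flows without swirl are globally regular. This is the theorem of Ladyzhenskaya \cite{Lad} and of Ukhovskii and Yudovich \cite{UY}; see also \cite{LMNP}. It was extended to critical data by Abidi \cite{Abidi} and by Gallay and \v{S}ver\'ak \cite{GS}, and to buoyancy forces by Hmidi and Rousset \cite{HR}.

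Much less is known in the presence of walls. The classical argument survives when the vorticity vanishes on the boundary, as it does in a stress-free cylinder; see \cite{Lad,Abe}, and the recent work of Chan \cite{Chan}, which allows a small swirl. Other global results concern domains that avoid the axis \cite{AS}, or touch it only at the tip of a cusp or a cone \cite{Zhang,LYZ}. For a no-slip half-space, Kang \cite{Kang} proved regularity everywhere except at the pole, where he left the question open. To our knowledge, large-data regularity has not been established in a container whose wall crosses the axis and creates vorticity there, even for a stress-free ball.

To describe the obstacle, we use cylindrical coordinates. A vector field is called \emph{swirl-free} if it has the form $u=u^r(r,z)e_r+u^z(r,z)e_z$. Equivalently, it is invariant under rotations about the axis and reflections in planes containing the axis. Then $\curl u=\omega e_\theta$, and $|u^r/r|\le|\nabla u|$. The vorticity equation is
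\begin{equation}\label{vort}
\mathcal L\curl u=\curl f,\qquad \mathcal L:=\partial_t+u\cdot\nabla-\frac{u^r}{r}-\Delta.
\end{equation}
When $f=0$, the quotient $\Omega:=\omega/r$ solves
\begin{equation}\label{Om}
\partial_t\Omega+u\cdot\nabla\Omega-\Big(\Delta+\frac2r\partial_r\Big)\Omega=0.
\end{equation}
On the wall, however, $\omega=(2\kappa-\alpha)u\cdot\tau$, where $\tau$ and $\kappa$ are the tangent and the curvature of the meridian. Near a pole the boundary value of $\Omega$ is therefore of the size of $u^r/r$, which is a derivative of the velocity.

We deal with this in two ways. First, we subtract from the vorticity a linear function of the velocity with the same boundary value, and estimate the difference in $L^2$ with the weight $(r^2+\delta^2)^{-1}$. The scale $\delta>0$ is chosen in terms of the data and is not sent to zero. The weight no longer cancels vortex stretching exactly, but viscosity absorbs the remainder as long as the weighted enstrophy stays well below $\delta^{-3}$. The force and the wall contribute a strictly smaller power of $\delta^{-1}$, which closes the estimate. Second, we localize the maximum principle for \eqref{Om} to a thin tube around the axis. The resulting bound depends on the flow outside the tube only through its energy, so the friction there may be infinite.

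The spaces in the following statements are defined in Section \ref{spaces}.

\begin{theorem}\label{thm1}
Let $\alpha\ge0$ be smooth and finite. Let $u_0\in V$ and $f\in L^2_{\rm loc}([0,\infty);L^2)$ be swirl-free. Then \eqref{NS} has a unique global solution with
$$u\in C([0,\infty);V)\cap L^2_{\rm loc}([0,\infty);H^2),\qquad \partial_tu\in L^2_{\rm loc}([0,\infty);L^2).$$
It is swirl-free, and for every $T>0$,
\begin{equation}\label{poly}
\sup_{0\le t\le T}\norm{u(t)}_{H^1}\le C(D,\alpha)\Big(1+\norm{u_0}_{H^1}^2+\int_0^T\norm f_2^2\dd t\Big)^{30}.
\end{equation}
If $\sup_{t\ge0}\int_t^{t+1}\norm f_2^2<\infty$, then $u$ is bounded in $H^1$ on $[0,\infty)$.
\end{theorem}

\begin{remark}
These are the hypotheses of the two-dimensional theory. Nothing is required of $\omega_0/r$ or of $(\curl f)/r$. For example, \eqref{poly} applies to a buoyancy force $\varrho e_z$ whose axisymmetric density $\varrho$ is merely bounded in $L^2$.
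\end{remark}

\begin{theorem}\label{thm2}
Let $\alpha:\partial D\to[0,\infty]$ be lower semicontinuous, and bounded in some neighborhood of the poles. Let $f=0$, and let $u_0\in V\cap C^\infty(\overline D)$ be swirl-free. Then \eqref{NS} has exactly one Leray--Hopf solution, with no symmetry imposed on its competitors. This solution is swirl-free, satisfies the energy equality, and belongs to
$$C([0,\infty);H)\cap H^1_{\rm loc}((0,\infty);V_\alpha).$$
It is smooth in $x$ inside $D$ for $t>0$. There is $r_1>0$ such that $u$ and $\omega/r$ are bounded on $(0,T)\times(D\cap\{r<r_1\})$ for every $T<\infty$.
\end{theorem}

\begin{remark}
One may take $\alpha$ equal to any finite nonnegative constant on arbitrarily small closed caps around the poles, and $\alpha=\infty$ elsewhere. Our bounds deteriorate as the caps shrink. We do not settle the case of a wall that is no-slip at the poles themselves.
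\end{remark}

Several ingredients have known counterparts. Correcting the vorticity to obtain a Dirichlet condition is a familiar device for Navier's law; see Masmoudi and Rousset \cite{MR}. Absorbing the wall vorticity in a maximum principle goes back, in the plane, to Clopeau, Mikeli\'c and Robert \cite{CMR}. Away from the axis, our uniqueness argument is that of Bardos, Lopes Filho, Niu, Nussenzveig Lopes and Titi \cite{BLNNT}.

Section 2 collects the local theory and the Biot--Savart estimates, and Section 3 contains the two a priori bounds. The theorems are proved in Sections 4 and 5. Two technical lemmas are left to the Appendix.

\medskip
\textbf{Notations:} We write $\norm\cdot_q$ for the norm of $L^q(D)$, $(\cdot,\cdot)$ for the $L^2$ product, and $D_R=D\cap\{r<R\}$. Integrals with no indicated domain are over $D$.

\section{Preliminaries}
\subsection{Function spaces and local theory}\label{spaces}
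Let $H$ be the space of divergence-free fields in $L^2(D)$ that are tangent to $\partial D$. With the convention $\infty\cdot0=0$, set
$$V=H\cap H^1,\qquad V_\alpha=\Big\{v\in V:\int_{\partial D}\alpha|v|^2<\infty\Big\},\qquad
a_\alpha(v,w)=2\int\DD v:\DD w+\int_{\partial D}\alpha\,v\cdot w.$$
By Korn's inequality, the norm given by $\norm v_{V_\alpha}^2=a_\alpha(v,v)+\norm v_2^2$ controls the $H^1$ norm, uniformly in $\alpha$. It makes $V_\alpha$ a Hilbert space, which is dense in $H$. The weak form of \eqref{NS} is
\begin{equation}\label{weak}
\frac{\rm d}{{\rm d}t}(u,\varphi)+a_\alpha(u,\varphi)=\int u\otimes u:\nabla\varphi+(f,\varphi),\qquad\varphi\in V_\alpha.
\end{equation}
For $f=0$, a \emph{Leray--Hopf solution} is a field $u\in C_w([0,\infty);H)\cap L^2(0,\infty;V_\alpha)$ with $u(0)=u_0$ that satisfies \eqref{weak} and $\norm{u(t)}_2^2+2\int_0^ta_\alpha(u,u)\le\norm{u_0}_2^2$ for all $t$.

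A swirl-free rigid motion is a multiple of $e_z$, and it vanishes if it is tangent to $\partial D$. Korn's inequality and compactness thus give
\begin{equation}\label{korn}
\norm v_{H^1}\le C\norm{\DD v}_2\qquad\text{for swirl-free }v\in V.
\end{equation}
We shall use three classical elliptic facts. First, the Leray projector $\mathbb P$ is bounded from $H^1$ to $V$. Second, fields with $v\cdot n=0$ satisfy, for each integer $k\ge0$ (see \cite{FT}),
\begin{equation}\label{divcurl}
\norm v_{H^{k+1}}\le C\big(\norm{\curl v}_{H^k}+\norm{\dv v}_{H^k}+\norm v_2\big).
\end{equation}
Third, let $\alpha$ be smooth and finite. If $v\in V$ and $a_\alpha(v,\varphi)=(F,\varphi)$ for all $\varphi\in V$, then (see \cite{SS,AACG,ADN})
\begin{equation}\label{stokes}
\norm v_{H^{k+2}}\le C\big(\norm F_{H^k}+\norm v_2\big).
\end{equation}

\begin{proposition}\label{local}
Let $\alpha$ be smooth and finite, $u_0\in V$ and $f\in L^2_{\rm loc}([0,\infty);L^2)$.
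\begin{enumerate}[$(i)$]
\item There is a unique maximal strong solution $u\in C([0,T^*);V)$, with $\nabla^2u,\partial_tu\in L^2(0,T;L^2)$ for $T<T^*$. If $T^*<\infty$, then $\norm{u(t)}_{H^1}$ is unbounded on $[0,T^*)$.
\item If $u_0$ and $f$ are swirl-free, so is $u$.
\item If $f=0$ and $u_0\in C^\infty(\overline D)$ satisfies the boundary conditions, then $u$ is smooth on $(0,T^*)\times\overline D$ and belongs to $C([0,T^*);H^3)\cap C^1([0,T^*);V)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Given \eqref{stokes}, part $(i)$ and the smoothing for $t>0$ follow from the usual Galerkin construction \cite[Chapter III]{Temam}. Part $(ii)$ follows from uniqueness. In $(iii)$, the field $\partial_tu(0)=\mathbb P(\Delta u_0-u_0\cdot\nabla u_0)$ lies in $V$. The linear equation for $\partial_tu$ then gives $\partial_tu\in C([0,T^*);V)$, and \eqref{stokes} gives continuity in $H^3$.
\end{proof}

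\subsection{Wall vorticity and the Biot--Savart law}
Near a pole, $\partial D$ is the graph of a smooth function of $r^2$, and $n=\pm e_z$ at the pole itself. Put $\tau=e_\theta\times n$ and define $\kappa$ by $\partial_\tau n=\kappa\tau$. The formula for the curvature of a graph shows that $\kappa$ is smooth on all of $\partial D$.

\begin{lemma}\label{wall}
Let $\alpha$ be smooth and finite, and let $u\in V\cap H^2$ be swirl-free. The friction law in \eqref{NS} is equivalent to
\begin{equation}\label{bc}
\omega=(2\kappa-\alpha)\,u\cdot\tau,\qquad\text{that is,}\qquad \curl u=(2\kappa-\alpha)\,n\times u\quad\text{on }\partial D.
\end{equation}
Where $n^z\ne0$, this reads $\Omega=\dfrac{2\kappa-\alpha}{n^z}\,\dfrac{u^r}{r}$.
\end{lemma}
\begin{proof}
The $e_\theta$ component of the friction law holds by symmetry. Differentiating $u\cdot n=0$ gives $n\cdot\partial_\tau u=-\kappa\,u\cdot\tau$. Hence
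$$\omega=\tau\cdot\partial_nu-n\cdot\partial_\tau u=2\tau\cdot\DD u\,n+2\kappa\,u\cdot\tau.$$
It remains to note that $u=(u\cdot\tau)\tau$, $n\times\tau=e_\theta$ and $\tau\cdot e_r=n^z$.
\end{proof}

We next estimate $u^r/r$ in terms of $\omega/r$. For earlier inequalities of this kind, see Shirota and Yanagisawa \cite{SY}, and Miao and Zheng \cite{MZ}. As in \cite{KNSS}, we view $\Delta+\frac2r\partial_r$ as a Laplacian in five dimensions.

\begin{proposition}\label{BS}
Let $u\in V$ be swirl-free. The constants below depend only on $D$.
\begin{enumerate}[$(i)$]
\item Let $0<\delta\le1$ and $s=(r^2+\delta^2)^{1/2}$. Then $u^r/r=F_1+F_2$, where
$$\norm{F_1}_6+\delta^{-1}\norm{F_2}_2\le C\big(\norm{\omega/s}_2+\norm u_2\big).$$
\item For $R>0$ and $0<\sigma\le1$,
$$\norm{u^r/r}_{L^\infty(D_R)}+\norm u_{L^\infty(D_R)}\le C\sigma\norm\Omega_{L^\infty(D_{R+\sigma})}+C\sigma^{-7/2}\norm u_2.$$
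\end{enumerate}
\end{proposition}
\begin{proof}
The set $\mathcal D=\{(y,z)\in\RR^4\times\RR:(|y|,0,z)\in D\}$ is a smooth bounded domain. We identify axisymmetric functions on $D$ with functions of $(|y|,z)$ on $\mathcal D$. If $\zeta\in L^2(D)$ is axisymmetric, then $\norm{\zeta/r}_{L^2(\mathcal D)}$ is a constant multiple of $\norm\zeta_2$. Solve $-\Delta_{\RR^5}\phi=\zeta/r$ with $\phi\in H_0^1(\mathcal D)$, and set
$$K\zeta=\curl(r\phi\,e_\theta)=-r\partial_z\phi\,e_r+(2\phi+r\partial_r\phi)\,e_z.$$
If $\zeta$ is smooth and supported away from the axis, then $K\zeta$ is smooth, divergence-free and tangent to $\partial D$. It satisfies $\curl K\zeta=\zeta e_\theta$ and $\norm{K\zeta}_2^2=\int r\phi\zeta\le C\norm\zeta_2^2$. By \eqref{divcurl} and density, $K\zeta\in V$ for every $\zeta$, with
\begin{equation}\label{K1}
\curl K\zeta=\zeta e_\theta,\qquad\norm{K\zeta}_{H^1}\le C\norm\zeta_2.
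\end{equation}
The field $h=u-K\omega\in V$ is curl-free. It is orthogonal to $K\omega$ because $\phi$ vanishes on the boundary. Together with \eqref{divcurl}, this gives
\begin{equation}\label{K2}
\norm{K\omega}_2+\norm h_{C^1(\overline D)}\le C\norm u_2.
\end{equation}

The Dirichlet Green function of $\mathcal D$ satisfies $|\nabla_XG(X,X')|\le C|X-X'|^{-4}$; see \cite{GW}. Write $Q=r^2+r'^2-2rr'\cos\theta+(z-z')^2$. Since $Q\ge r'^2\sin^2\theta$,
$$|\nabla\phi(r,z)|\le C\iint\int_0^\pi\frac{|\zeta(r',z')|}{r'}\,\frac{r'^3\sin^2\theta}{Q^2}\dd\theta\dd r'\dd z'
\le C\int_D\frac{|\zeta(x')|/r'}{|x-x'|^2}\dd x'.$$
The Hardy--Littlewood--Sobolev inequality in $\RR^3$ yields
\begin{equation}\label{K3}
\norm{(K\zeta)^r/r}_6\le C\norm{\zeta/r}_2.
\end{equation}
For $(i)$, let $F_2=(K(\omega1_{r<\delta}))^r/r$ and $F_1=(K(\omega1_{r\ge\delta})+h)^r/r$. Apply \eqref{K1} to $F_2$, and \eqref{K2} and \eqref{K3} to $F_1$.

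For $(ii)$, take $\zeta=\omega$. Poincar\'e's inequality in $z$ and \eqref{K2} give
$$\norm\phi_{L^2(\mathcal D)}\le C\norm{\partial_z\phi}_{L^2(\mathcal D)}\le C\norm{K\omega}_2\le C\norm u_2.$$
The interior and boundary estimates for the Dirichlet problem \cite[Chapters 8 and 9]{GT}, rescaled to radius $\sigma$, give
$$|\nabla\phi(X)|\le C\sigma\norm\Omega_{L^\infty(\mathcal D\cap B_\sigma(X))}+C\sigma^{-7/2}\norm\phi_{L^2(\mathcal D)},\qquad X\in\mathcal D.$$
This bounds $\nabla\phi$ on $\{r<R\}$. Integration from the boundary along vertical lines bounds $\phi$ there too. Now $(ii)$ follows from the formula for $K\omega$ and \eqref{K2}.
\end{proof}

\section{A priori estimates}
In this section $\alpha$ is smooth and finite, and $u$ is a swirl-free strong solution on $[0,T]$.

\subsection{Energy estimate and the corrected vorticity}
Taking $\varphi=u$ in \eqref{weak} and using \eqref{korn}, we find
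\begin{equation}\label{energy}
\frac{\rm d}{{\rm d}t}\norm u_2^2+c\norm u_{V_\alpha}^2\le C\norm f_2^2,
\end{equation}
with constants independent of $\alpha$.

Fix a smooth swirl-free field $g$ on $\overline D$ that equals $(2\kappa-\alpha)n$ on $\partial D$, and define
$$\Theta=\curl u-g\times u.$$
This field is axisymmetric and parallel to $e_\theta$. By Lemma \ref{wall}, $\Theta\in L^2(0,T;H^1_0)$. Also $\partial_t\Theta\in L^2(0,T;H^{-1})$.

\begin{lemma}\label{source}
For almost every $t$,
$$\norm{\mathcal L\Theta}_{H^{-1}}\le C(D,\alpha)\big(\norm f_2+\norm u_{H^1}+\norm u_4^2\big).$$
\end{lemma}
\begin{proof}
The field $q=g\times u$ is axisymmetric and parallel to $e_\theta$. Hence $\dv q=0$ and $\frac{u^r}{r}q=q\cdot\nabla u$. By \eqref{vort},
$$\mathcal L\Theta=\curl f-g\times\partial_tu-\partial_j(u_jq-q_ju)+\Delta q.$$
Only the term with $\partial_tu$ needs comment. For $\varphi\in H^1$, the field $\mathbb P\varphi\in V$ is admissible in \eqref{weak}, because $\alpha$ is bounded. Therefore
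$$|(\partial_tu,\varphi)|=|(\partial_tu,\mathbb P\varphi)|\le C\big(\norm f_2+\norm u_{H^1}+\norm u_4^2\big)\norm\varphi_{H^1}.$$
Apply this to $\varphi=\Phi\times g$ with $\Phi\in H^1_0$.
\end{proof}

\subsection{Weighted enstrophy estimate}
\begin{proposition}\label{H1}
Let $E=1+\norm{u_0}_{H^1}^2+\int_0^T\norm f_2^2\dd t$. Then $\norm{u(t)}_{H^1}\le C(D,\alpha)E^{30}$ on $[0,T]$.
\end{proposition}
\begin{proof}
All constants in this proof depend only on $D$ and $\alpha$. By \eqref{energy},
\begin{equation}\label{E}
\sup_{[0,T]}\norm u_2^2+\int_0^T\norm u_{H^1}^2\dd t\le CE.
\end{equation}
Let $0<\delta<1/e$, to be fixed below. Set
$$s=(r^2+\delta^2)^{1/2},\qquad\Lambda=\log\frac1\delta,\qquad\Theta=s\,\xi\,e_\theta,$$
$$Y=\norm\xi_2^2,\qquad Z=\norm{\nabla\xi}_2^2+\Big\|\frac{\delta\xi}{rs}\Big\|_2^2.$$
We pair $\mathcal L\Theta$ with $\Phi=s^{-2}\Theta\in H_0^1$. The viscous term is
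$$\int\nabla(s\xi)\cdot\nabla\frac\xi s+\int\frac{\xi^2}{r^2}
=\int|\nabla\xi|^2+\int\Big(\frac1{r^2}-\frac{r^2}{s^4}\Big)\xi^2\ge Z.$$
The transport term equals $\int\frac{r^2}{s^2}\frac{u^r}{r}\xi^2$, and it cancels most of the stretching term. Writing $\chi=\delta\xi/s$, we obtain
\begin{equation}\label{Y}
\frac12Y'+Z\le\int\frac{u^r}{r}\chi^2+\norm{\mathcal L\Theta}_{H^{-1}}\norm\Phi_{H^1}.
\end{equation}

\emph{Step 1: what the dissipation controls.} Choose $L$ with $\overline D\subset\{r<L\}$. Since $|\xi|\in H_0^1(D)$, Leray's logarithmic Hardy inequality on horizontal discs gives
$$\int\frac{\xi^2}{r^2\log^2(L/r)}\le4\norm{\nabla\xi}_2^2.$$
We use this on $\{r\ge\delta\}$, and the second term of $Z$ on $\{r<\delta\}$, to get $\norm{\xi/r}_2\le C\Lambda Z^{1/2}$. Moreover $|\nabla\Phi|\le\delta^{-1}(|\nabla\xi|+2|\xi|/r)$. Consequently
\begin{equation}\label{Z}
\norm\Phi_{H^1}\le C\delta^{-1}\Lambda Z^{1/2},\qquad\norm\chi_2\le C\delta\Lambda Z^{1/2},\qquad\norm\chi_6\le CZ^{1/2}.
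\end{equation}

\emph{Step 2: the remaining stretching.} We have $\norm{\omega/s}_2\le Y^{1/2}+C\delta^{-1}E^{1/2}$. Proposition \ref{BS}$(i)$, H\"older's inequality and \eqref{Z} give
\begin{equation}\label{stretch}
\begin{split}
\Big|\int\frac{u^r}{r}\chi^2\Big|&\le\norm{F_1}_6\norm\chi_2^{3/2}\norm\chi_6^{1/2}+\norm{F_2}_2\norm\chi_2^{1/2}\norm\chi_6^{3/2}\\
&\le C\Lambda^{3/2}\big(\delta^{3/2}Y^{1/2}+\delta^{1/2}E^{1/2}\big)Z.
\end{split}
\end{equation}

\emph{Step 3: the $L^4$ norm.} Let $\delta\le\ell\le1$. Take a cutoff $\eta(r)$ equal to $1$ for $r\le\ell$ and to $0$ for $r\ge2\ell$, with $|\eta'|\le C/\ell$. Applying \eqref{divcurl} to $\eta u$, we get
$$\norm{\eta u}_6\le C\big(\norm\omega_{L^2(D_{2\ell})}+\ell^{-1}\norm u_2\big)\le C\big(\ell Y^{1/2}+\ell^{-1}E^{1/2}\big).$$
Lemma \ref{lady}$(i)$ then yields
\begin{equation}\label{L4}
\norm u_4^4\le\norm u_2\norm u_6^2\norm{\eta u}_6+\frac1\ell\int r|u|^4\le CE\big(\ell Y^{1/2}+\ell^{-1}\big)\norm u_{H^1}^2.
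\end{equation}

\emph{Step 4: the choice of $\delta$.} Take $\delta=c_0E^{-21}$. The number
$$\epsilon=\Lambda^2E^2\delta^{1/10}$$
tends to zero with $c_0$, uniformly in $E\ge1$. Initially $Y(0)\le C\delta^{-2}E\le C\epsilon\delta^{-14/5}$.

Suppose that $Y\le\delta^{-14/5}$ on $[0,t_1]$. The right side of \eqref{stretch} is then at most $C\epsilon Z$, hence at most $Z/2$ for small $c_0$. With $\ell=\delta^{7/10}$, inequality \eqref{L4} becomes $\norm u_4^4\le CE\delta^{-7/10}\norm u_{H^1}^2$. We insert these bounds, Lemma \ref{source} and \eqref{Z} into \eqref{Y}, and find
$$Y'\le C\Lambda^2\delta^{-2}\big(\norm f_2^2+E\delta^{-7/10}\norm u_{H^1}^2\big).$$
By \eqref{E}, for $t\le t_1$ and small $c_0$,
$$Y(t)\le C\Lambda^2E^2\delta^{-27/10}=C\epsilon\,\delta^{-14/5}\le\tfrac12\delta^{-14/5}.$$
Since $Y$ is continuous, $Y\le\delta^{-14/5}$ on all of $[0,T]$. Finally, \eqref{divcurl} gives
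$$\norm u_{H^1}\le C\big(Y^{1/2}+E^{1/2}\big)\le CE^{30}.$$
\end{proof}

\subsection{Pointwise estimate near the axis}
The next bound does not depend on the friction away from the poles.

\begin{proposition}\label{tube}
Let $f=0$, and let $u_0\in C^\infty(\overline D)$ satisfy the boundary conditions. Suppose that $0<r_0\le1$ and that
\begin{equation}\label{caps}
|n^z|\ge\tfrac12\quad\text{and}\quad\alpha\le\alpha_*\qquad\text{on }\partial D\cap\{r<2r_0\}.
\end{equation}
If $\norm{u_0}_2+\norm{\Omega_0}_{L^\infty(D_{r_0})}\le N$, then
$$\norm\Omega_{L^\infty((0,T)\times D_{r_0/2})}+\norm u_{L^\infty((0,T)\times D_{r_0/4})}\le C(D,r_0,\alpha_*,N,T).$$
\end{proposition}
\begin{proof}
By Proposition \ref{local}$(iii)$, $\nabla u$ is bounded and $\Omega$ is smooth on $(0,T]\times\overline D$. Since $|\Omega|\le|\nabla\curl u|$, we also have $\Omega\in C([0,T];L^2)$.

We first record the maximum principle. Suppose that $|\Omega|\le k$ on $(0,T]\times\partial D_R$ and on $\{0\}\times D_R$. Multiplying \eqref{Om} by $\pm w$, where $w=(\pm\Omega-k)_+$, gives
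$$\frac12\frac{\rm d}{{\rm d}t}\int_{D_R}w^2+\int_{D_R}|\nabla w|^2=\int_{D_R}\frac1r\partial_r(w^2)=-2\pi\int_{D\cap\{r=0\}}w^2\dd z\le0.$$
Thus $|\Omega|\le k$ on $(0,T]\times D_R$. By Lemma \ref{wall}, the values of $\Omega$ on $\partial D$ are bounded. Taking $R$ large, we see that
$$M(R):=\sup_{(0,T]\times D_R}|\Omega|$$
is finite for every $R$.

From now on, constants depend only on $D,r_0,\alpha_*,N,T$. Let $r_0/2\le R'<R\le r_0$ and $d=R-R'$. Apply Proposition \ref{BS}$(ii)$ on $D_{R'+d/2}$ with $\sigma=cd$, where $c\le1/2$ is a small constant. By Lemma \ref{wall} and \eqref{caps},
$$|\Omega|\le k:=\tfrac12M(R)+Cd^{-7/2}+N\qquad\text{on }(0,T]\times\big(\partial D\cap\{r<R'+d/2\}\big).$$

It remains to estimate $\Omega$ on the cylinder $r=R'$. Choose a cutoff $\eta(r)$ with $\eta(R')=1$, supported in $\{|r-R'|<d/2\}$, such that $|\nabla\eta|^2+|\Delta\eta|\le Cd^{-2}$. On its support $r\ge r_0/4$. There, \eqref{Om} is a heat equation with the divergence-free drift $b=u-2e_r/r$. By \eqref{energy} and Sobolev's inequality, $b$ is bounded in $L^{10/3}$ and $\Omega$ in $L^2$ on $(0,T)\times(D\cap\supp\eta)$. Lemma \ref{moser}, applied to $\pm\Omega-k$, gives
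$$|\Omega|\le k+Cd^{-10}\qquad\text{on }\{r=R'\}.$$
The maximum principle in $D_{R'}$ now yields
$$M(R')\le\tfrac12M(R)+C(R-R')^{-10}.$$
We iterate this along the radii $R_j=r_0(1-\mu^j/2)$, where $\mu=(3/4)^{1/10}$, to obtain
$$M(r_0/2)\le2^{-j}M(r_0)+C\sum_{i<j}(2/3)^i.$$
Letting $j\to\infty$ bounds $\Omega$. The bound for $u$ follows from Proposition \ref{BS}$(ii)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
Let $u$ be the maximal strong solution of Proposition \ref{local}, which is unique and swirl-free. If $T^*$ were finite, Proposition \ref{H1} would bound $\norm{u(t)}_{H^1}$ uniformly on $[0,T^*)$, contrary to Proposition \ref{local}$(i)$. Hence $T^*=\infty$, and \eqref{poly} holds.

Now assume that $\sup_t\int_t^{t+1}\norm f_2^2<\infty$. By \eqref{energy} and Gronwall's lemma, $\norm{u(t)}_2$ and $\int_t^{t+1}\norm u_{H^1}^2$ are bounded uniformly in $t$. For each $t\ge1$ we can therefore choose $t_0\in[t-1,t]$ at which $\norm{u(t_0)}_{H^1}$ is bounded independently of $t$. Proposition \ref{H1}, applied on $[t_0,t]$ and on $[0,1]$, gives the uniform bound.\qed

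\section{Proof of Theorem \ref{thm2}}
Fix $r_0\le1$ and $\alpha_*$ satisfying \eqref{caps}, and put $r_1=r_0/4$. Since $\alpha$ is lower semicontinuous, it is the pointwise limit of a nondecreasing sequence of smooth functions $\alpha_j\ge0$. After averaging over rotations, we may take the $\alpha_j$ axisymmetric.

\medskip
\emph{Step 1: compatible data.} The axisymmetric function
$$\beta_j=\Omega_0-(2\kappa-\alpha_j)\frac{u_0\cdot\tau}{r}$$
is smooth on $\partial D$, since $u_0\cdot\tau=u_0^r/n^z$ near the poles. It is bounded on $\partial D\cap\{r<2r_0\}$ uniformly in $j$. Extend it to a collar of $\partial D$ so that it is constant along normals. Let $d_D$ be the distance to $\partial D$, and let $\eta\in C_c^\infty([0,1))$ equal $1$ near $0$. Define
$$\psi_j=\tfrac12d_D^2\,\eta(d_D/\epsilon_j)\,\beta_j,\qquad u_0^j=u_0+\curl(r\psi_je_\theta).$$
The added field is smooth, swirl-free and divergence-free. It vanishes on $\partial D$ and is bounded by $C_j\epsilon_j$. It changes $\Omega_0$ by $-(\Delta+\frac2r\partial_r)\psi_j$, which equals $-\beta_j$ on $\partial D$ and is bounded by $C|\beta_j|+C_j\epsilon_j$. Thus $u_0^j$ satisfies \eqref{bc} with friction $\alpha_j$. If $\epsilon_j\to0$ fast enough, then $u_0^j\to u_0$ in $L^2$ and $\Omega_0^j$ is bounded in $L^\infty(D_{r_0})$.

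\medskip
\emph{Step 2: uniform bounds.} Let $u^j$ be the global solution of Theorem \ref{thm1} with datum $u_0^j$ and friction $\alpha_j$. Fix $T$, and write $\norm\cdot_{(j)}$ for the norm of $V_{\alpha_j}$. By \eqref{energy} and Proposition \ref{tube},
\begin{equation}\label{unif}
\sup_{[0,T]}\norm{u^j}_2^2+\int_0^T\norm{u^j}_{(j)}^2\dd t+\sup_{(0,T)\times D_{r_1}}\big(|u^j|+|\Omega^j|\big)\le C_T.
\end{equation}
We use the pointwise bound in $D_{r_1}$, and both parts of Lemma \ref{lady} outside it. For every $w\in H^1$, symmetric or not, this gives
\begin{equation}\label{mult}
\int|u^j|^2|w|^2\le m_j(t)\norm w_2\norm w_{H^1},\qquad m_j:=C_T\big(1+\norm{u^j}_{H^1}\big).
\end{equation}
The functions $m_j$ are bounded in $L^2(0,T)$. Taking $w=u^j$, we see that $u^j$ is bounded in $L^4((0,T)\times D)$.

Next let $w=\partial_tu^j$. Differentiating \eqref{weak} in time and using \eqref{mult}, we obtain
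$$\frac12\frac{\rm d}{{\rm d}t}\norm w_2^2+a_{\alpha_j}(w,w)=\int(w\cdot\nabla w)\cdot u^j\le\frac14\norm w_{(j)}^2+Cm_j^2\norm w_2^2.$$
Taking $\varphi=w$ in \eqref{weak} gives $\norm w_2^2\le C(\norm{u^j}_{(j)}+\norm{u^j}_4^2)\norm w_{(j)}$. These two inequalities imply
$$\frac{\rm d}{{\rm d}t}\big(t^2\norm w_2^2\big)+t^2\norm w_{(j)}^2\le C(1+m_j^2)\,t^2\norm w_2^2+C\big(\norm{u^j}_{(j)}^2+\norm{u^j}_4^4\big).$$
By Gronwall's lemma,
\begin{equation}\label{ut}
\int_0^Tt^2\norm{\partial_tu^j}_{(j)}^2\dd t\le C_T.
\end{equation}

\medskip
\emph{Step 3: passage to the limit.} Since $\alpha_j\le\alpha$, equation \eqref{weak} bounds $\partial_tu^j$ in $L^2(0,T;V_\alpha')$. By the Aubin--Lions lemma and interpolation, a subsequence converges to a swirl-free field $u$, weakly in $L^2(0,T;V)$ and strongly in $L^2(0,T;H^{3/4})$, for every $T$. We may assume that the traces converge almost everywhere.

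For fixed $i$ and $j\ge i$, the bounds \eqref{unif} and \eqref{ut} hold with $\norm\cdot_{(i)}$ in place of $\norm\cdot_{(j)}$. We let $j\to\infty$, and then $i\to\infty$ by monotone convergence. This shows that $u$ and $t\partial_tu$ belong to $L^2(0,T;V_\alpha)$. The pointwise bounds in \eqref{unif} pass to the limit as well. Hence \eqref{mult} holds for $u$, with a function $m\in L^2(0,T)$.

Let $\varphi\in V_\alpha$. It vanishes on $\{\alpha=\infty\}$. On $\{\alpha<\infty\}$, we have $\sqrt{\alpha_j}\,\varphi\to\sqrt\alpha\,\varphi$ strongly in $L^2$. On the same set, $\sqrt{\alpha_j}\,u^j$ is bounded in space-time $L^2$ and converges almost everywhere, hence weakly, to $\sqrt\alpha\,u$. The boundary terms in \eqref{weak} therefore converge, and $u$ solves \eqref{weak} with datum $u_0$.

Since $\partial_tu\in L^2(0,T;V_\alpha')$, we have $u\in C([0,T];H)$ and the energy equality holds. Thus $u$ is a Leray--Hopf solution. It is continuous on $(0,\infty)$ with values in $V_\alpha\subset L^6$, so Serrin's interior theorem \cite{Se1} shows that it is smooth in $x$.

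\medskip
\emph{Step 4: uniqueness.} Let $v$ be any Leray--Hopf solution with datum $u_0$. Following Serrin \cite{Se2}, we test the equation for each of $u$ and $v$ with a time mollification of the other.

The nonlinear term of the equation for $u$ passes to the limit because $u\in L^4((0,T)\times D)$. For the equation of $v$, we need $|u_\epsilon-u||v|\to0$ in $L^2((0,T)\times D)$, where $u_\epsilon$ is the mollification of $u$. In $D_{r_1}$ this follows from dominated convergence. Outside $D_{r_1}$ it follows from Lemma \ref{lady}$(ii)$, since $u_\epsilon\to u$ in $L^4$.

Adding the energy equality for $u$ and the energy inequality for $v$, we find that $w=v-u$ satisfies
$$\frac12\norm{w(t)}_2^2+\int_0^ta_\alpha(w,w)\le\int_0^t\!\!\int(w\cdot\nabla w)\cdot u\le\int_0^tm^{1/2}\norm w_2^{1/2}\norm w_{H^1}^{3/2}.$$
The inequalities of Korn and Young give $\norm{w(t)}_2^2\le C\int_0^t(1+m^2)\norm w_2^2$. Hence $w=0$.\qed

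\appendix
\section{Appendix}
We first prove two axisymmetric versions of Ladyzhenskaya's inequality.

\begin{lemma}\label{lady}
\begin{enumerate}[$(i)$]
\item Every axisymmetric scalar function $v\in H^1(D)$ satisfies
$$\int rv^4\le C\norm v_2^2\norm v_{H^1}^2.$$
\item If $U$ is an axisymmetric scalar function, $w\in H^1(D)$ is arbitrary and $R>0$, then
$$\int_{D\setminus D_R}U^2|w|^2\le C_R\norm U_{L^4(D\setminus D_R)}^2\norm w_2\norm w_{H^1}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Extend $v$ and $w$ to functions supported in a fixed ball, by an operator that is bounded in both $L^2$ and $H^1$. Averaging over rotations keeps $v$ axisymmetric, and by density we may assume that it is smooth. Then
$$rv^2(r,z)\le2\int_\RR r|v||\partial_zv|\dd z'\qquad\text{and}\qquad rv^2(r,z)\le2\int_0^\infty r'|v||\partial_rv|\dd r'.$$
Multiplying these inequalities and integrating in $\dd r\dd z$ proves $(i)$.

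For $(ii)$, fix $\theta$ and work on the half-plane $\{r>R\}$. By H\"older's inequality and the planar Ladyzhenskaya inequality,
$$\iint U^2|w|^2\dd r\dd z\le C\norm U_{L^4_{r,z}}^2\norm{w(\cdot,\theta)}_{L^2_{r,z}}\norm{w(\cdot,\theta)}_{H^1_{r,z}},$$
where $U$ is extended by zero. The first factor is independent of $\theta$. Integrate in $\theta$ and apply the Cauchy--Schwarz inequality.
\end{proof}

The second lemma is Moser's iteration for a divergence-free drift with the integrability supplied by the energy.

\begin{lemma}\label{moser}
Let $\eta\in C^\infty(\overline D)$ satisfy $0\le\eta\le1$ and $|\nabla\eta|^2+|\Delta\eta|\le\lambda^2$, with $\lambda\ge1$. Put $S=(0,T)\times(D\cap\supp\eta)$. Let $W\in C([0,T];L^2)$ be bounded. Suppose that, for $t>0$, $W$ and $b$ are smooth up to $\partial D$ near $\supp\eta$, and that they satisfy there
$$\partial_tW+b\cdot\nabla W-\Delta W=0,\qquad\dv b=0.$$
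Assume that $W\le0$ on $\{0\}\times\supp\eta$ and on $(0,T]\times(\partial D\cap\supp\eta)$. Then
$$\norm{\eta^{10}W_+}_{L^\infty(S)}\le C\lambda^{10}B^5\norm{W_+}_{L^2(S)},\qquad B:=\norm{1+|b|}_{L^{10/3}(S)}.$$
\end{lemma}
\begin{proof}
Write $w=W_+$ and let $q,m\ge1$. Multiplying the equation by $2q\eta^{2m}w^{2q-1}$, we get
$$\frac{\rm d}{{\rm d}t}\int\eta^{2m}w^{2q}+2\int\eta^{2m}|\nabla w^q|^2\le\int w^{2q}(b\cdot\nabla+\Delta)\eta^{2m}
\le Cm^2\lambda^2\int_{\supp\eta}(1+|b|)\eta^{2m-2}w^{2q}.$$
The function $\eta^mw^q$ vanishes on $\partial D$ and at $t=0$. The embedding $L^\infty_tL^2\cap L^2_tH_0^1\subset L^{10/3}_{t,x}$ and H\"older's inequality give
$$\norm{\eta^mw^q}_{L^{10/3}(S)}^2\le Cm^2\lambda^2B\,\norm{\eta^{m-1}w^q}_{L^{20/7}(S)}^2.$$
Set $q_i=(7/6)^i$, $a_0=3$ and $a_{i+1}=a_i+1/q_i$. Since $\sum_i1/q_i=7$, the $a_i$ increase to $10$. Let $N_i=\norm{\eta^{a_i}w}_{L^{20q_i/7}(S)}$. With $q=q_i$ and $m=a_{i+1}q_i$, the last inequality becomes
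$$N_{i+1}\le(Cq_i^2\lambda^2B)^{1/(2q_i)}N_i.$$
Iteration yields
$$\norm{\eta^{10}w}_{L^\infty(S)}\le C(\lambda^2B)^{7/2}\norm{\eta^3w}_{L^{20/7}(S)}
\le C(\lambda^2B)^{7/2}\norm{\eta^{10}w}_{L^\infty(S)}^{3/10}\norm w_{L^2(S)}^{7/10}.$$
The left side is finite, so the claim follows on dividing by its power $3/10$.
\end{proof}

\end{document}
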